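\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=7em]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[compact]{titlesec}
\usepackage{hyperref}

\titleformat{\section}[hang]{\Large\sffamily\bfseries}{\thesection\,|}{0.25em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\S\,\thesubsection}{0.35em}{}[.]

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainremark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
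\newcommand{\HS}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\trace}{\operatorname{trace}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rT}{\hspace{.1em}{}^{\mathrm{t}}}
\newcommand{\bmat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A Short Proof of the Modularity of\\ Formal Fourier-Jacobi Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Bruinier and Westerholt-Raum that symmetric formal Fourier-Jacobi series are Siegel modular forms. One argument covers every genus, cogenus, weight, and type, whether or not the series is cuspidal. Its tools are the maximum principle in one variable, the fundamental domain of $\SL_2(\Z)$, and Hermite's inequality.

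\vspace{.25em}
\noindent{\sffamily\bfseries MSC 2020: Primary 11F46; Secondary 11F50, 14C25}
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\vspace{1.5em}

\phantomsection
\addcontentsline{toc}{section}{Introduction}
\noindent
{\Large\bfseries T}\textsc{he} Fourier coefficients of a Siegel modular form satisfy two kinds of relations that make sense without convergence of the whole series. Take, to fix ideas, a scalar valued form of even weight for $\Sp_{2g}(\Z)$ and an integer $1\le l<g$, and expand it as
\[
  f(\tau)=\sum_{t\ge0}c(f;t)\,e(t\tau)=\sum_{m\ge0}\phi_m(\tau_1,z)\,e(m\tau_2),
  \qquad \tau=\bmat{\tau_1}{z}{\rT z}{\tau_2},
\]
where $\tau_2$ has size $l\times l$ and $e(x)=\exp(2\pi i\trace x)$. Each $\phi_m$ is a Jacobi form, and $c(f;\rT utu)=c(f;t)$ for $u\in\GL_g(\Z)$. A formal series with these two properties is called a symmetric formal Fourier-Jacobi series of genus~$g$ and cogenus~$l$. The notion extends to half-integral weights~$k$ and to representations~$\rho$ of the metaplectic group, and gives a space $\FM^{(g,l)}_k(\rho)$ that contains the space $\rmM^{(g)}_k(\rho)$ of Siegel modular forms. Our aim is a direct proof of the main result of~\cite{BWR15}, in its general form.

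\begin{maintheorem}[Bruinier and Westerholt-Raum]
Let $1\le l<g$ and $k\in\frac12\Z$, and let $\rho$ be a finite dimensional representation of $\Mp_{2g}(\Z)$ with finite image. Then the Fourier-Jacobi expansion of cogenus~$l$ is an isomorphism
\[
  \rmM^{(g)}_k(\rho)\longrightarrow\FM^{(g,l)}_k(\rho).
\]
\end{maintheorem}

Together with Zhang's thesis~\cite{Zha09}, the case $l=g-1$ implies Kudla's conjecture on generating series of special cycles on orthogonal Shimura varieties over~$\Q$.

\begin{mainremark}
Genus~$2$ was treated first, in \cite{Aok00,IPY13,Bru15,WR15}. The proof in~\cite{BWR15} shows by dimension estimates that scalar valued series of cogenus~$1$ are algebraic over the ring of modular forms, studies them on a toroidal compactification, and reaches the other cases by an induction that involves formal theta decompositions. One step was corrected in~\cite{BR25}, using ideas of Aoki, Ibukiyama, and Poor~\cite{AIP24}. Algebraicity is also the starting point of Raum's theorem for Hermitian modular forms~\cite{Rau26}. For approaches through algebraic geometry, see \cite{BR24,Flo24,Fan25}.
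\end{mainremark}

The work closest to ours is Pollack's \cite{Pol24a,Pol24b,Pol26}, and the overall strategy below is his. He bounds all Fourier coefficients of a Jacobi form by the first few, which he calls a quantitative Sturm bound, and combines this with reduction theory to obtain polynomial growth by induction. His results include many groups that we do not consider. For Siegel modular forms they concern integral weight and cogenus~$1$. The proofs use Jacobi forms of genus $g-1$, Siegel sets, and estimates for tails of Fourier series. The induction runs over $\det t$ and applies to cusp forms; other forms are reached in~\cite{Pol26} by a further argument.

\vspace{.5em}
Our proof has three parts, each of which removes some of this machinery. First, we pass to cogenus $g-1$ instead of cogenus~$1$. This only requires regrouping terms, and it leaves $\SL_2(\Z)$ as the only modular group in the estimates. No induction on the genus or cogenus is needed.

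Second, we restrict a Jacobi form to all torsion points and take a single supremum over the resulting functions of one variable. The group $\SL_2(\Z)$ permutes their norms, up to the factor of automorphy. The maximum principle then gives a quantitative Sturm bound whose cut-off depends only on the weight. The form need not be cuspidal, its index may be singular, and $\rho$ disappears on taking norms. Restriction to torsion points is classical \cite{EZ85,Zie89}, and it was applied to formal series, one torsion point at a time, in \cite{AIP24,BR25,Rau26}. The use of the maximum principle follows Siegel's method for proving that a modular form of high vanishing order is zero.

Third, we replace the determinant by the height $h(t)=\prod_i(1+t_{ii})$, for which Hermite's inequality gives a reduction statement valid in every rank. The outcome is that for each nonzero coefficient $c(f;t)$ there is an index $t^*$ with
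\[
  |c(f;t)|\ll h(t)^{R}\,|c(f;t^*)|
  \qquad\text{and}\qquad
  h(t^*)\ll h(t)^{1-1/g},
\]
where $R$ depends only on~$k$. Iteration shows that the coefficients grow polynomially, and the theorem follows.

\vspace{.5em}
Section~\ref{sec:prelim} fixes notation and proves the reduction statement. Section~\ref{sec:formal} contains the passage to cogenus $g-1$, and Section~\ref{sec:torsion} the estimate for Jacobi forms. The theorem is proved in Section~\ref{sec:modularity}. In Section~\ref{sec:applications} we recall the application to special cycles and extend the proof to vector valued factors of automorphy.

\section{Preliminaries}\label{sec:prelim}

We write $x[y]=\rT yxy$, and $x\ge0$ if the symmetric matrix $x$ is positive semi-definite. Vectors are columns, and $e_1,\dots,e_g$ is the standard basis of~$\Z^g$.

\subsection{Siegel modular forms}
Let $\HS_g$ be the Siegel upper half space, and $\HS=\HS_1$. The elements of $\Mp_{2g}(\Z)$ are the pairs $(\gamma,\omega)$, where $\gamma=\smat abcd\in\Sp_{2g}(\Z)$ and $\omega$ is a holomorphic square root of $\det(c\tau+d)$. Throughout we fix $g\ge2$, a weight $k\in\frac12\Z$, and a representation $\rho$ of $\Mp_{2g}(\Z)$ with finite image on a finite dimensional complex vector space~$V$. We choose a $\rho$-invariant Hermitian norm $|\cdot|$ on~$V$.

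Call $F:\HS_g\to V$ \emph{covariant} under a subgroup of $\Sp_{2g}(\Z)$ if
\begin{equation}\label{eq:covariance}
  F(\gamma\tau)=\omega(\tau)^{2k}\rho(\gamma,\omega)\,F(\tau)
\end{equation}
for all $(\gamma,\omega)$ with $\gamma$ in that subgroup. The holomorphic functions that are covariant under $\Sp_{2g}(\Z)$ form the space $\rmM^{(g)}_k(\rho)$.

For $u\in\GL_g(\Z)$ put $\rot(u)=\smat u00{\rT u^{-1}}$. For $g'<g$ we embed $\Sp_{2g'}(\Z)$ into $\Sp_{2g}(\Z)$ by letting it act on the first $g'$ hyperbolic planes. In particular, $\gamma=\smat abcd\in\SL_2(\Z)$ acts on $\HS_g$ by
\begin{equation}\label{eq:sl2}
  \bmat{w}{\rT\zeta}{\zeta}{\tau'}\longmapsto
  \bmat{\gamma w}{\rT\zeta/j}{\zeta/j}{\tau'-c\,\zeta\rT\zeta/j},
  \qquad j=cw+d,
\end{equation}
where $w\in\HS$, $\zeta\in\CC^{g-1}$, and $\tau'\in\HS_{g-1}$. The corresponding $\omega$ is a square root of~$j$.

\begin{lemma}\label{la:generators}
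The subgroups $\SL_2(\Z)$ and $\rot(\GL_g(\Z))$ generate $\Sp_{2g}(\Z)$.
\end{lemma}

\begin{proof}
The group $\Sp_{2g}(\Z)$ is generated by $\smat0{-1}10$ and the translations $\smat1b01$ with $b\in\Sym_g(\Z)$; see \cite[\S3]{Kli90}. Conjugating $\smat1101\in\SL_2(\Z)$ by $\rot(u)$ gives the translation by $x\rT x$, where $x=ue_1$. The matrices $x\rT x$ for $x=e_i$ and $x=e_i+e_j$, $i\ne j$, span $\Sym_g(\Z)$. Conjugating $\smat0{-1}10\in\SL_2(\Z)$ by permutations gives the inversions in the $g$ hyperbolic planes, whose product is the remaining generator.
\end{proof}

\subsection{Siegel-Jacobi forms}
Let $1\le l<g$, and split $\tau$ into $\tau_1$, $z$, and $\tau_2$ as in the introduction. The Jacobi group is generated by $\Sp_{2(g-l)}(\Z)$, the translations $z\mapsto z+\mu$, and the elements $\rot\smat10{\rT\lambda}1$, where $\lambda,\mu\in\Mat_{g-l,l}(\Z)$. A \emph{Jacobi form} of weight~$k$, type~$\rho$, and index $m\in\Sym_l(\Q)$ is a holomorphic function $\phi:\HS_{g-l}\times\Mat_{g-l,l}(\CC)\to V$ such that $\phi(\tau_1,z)\,e(m\tau_2)$ is covariant under this group, and such that only indices $t\ge0$ occur in the Fourier expansion
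\begin{equation}\label{eq:jacobi-fourier}
  \phi(\tau_1,z)\,e(m\tau_2)=\sum_{t}c(\phi;t)\,e(t\tau).
\end{equation}
Here $t\in\Sym_g(\Q)$ has lower right block~$m$ and bounded denominators. The series converges absolutely and locally uniformly.

\begin{remark}
The requirement $t\ge0$ is the usual condition at the cusp if $g-l=1$. For $g-l\ge2$ it is often omitted, since it follows from Koecher's principle; compare \cite[Section~1]{Zie89}. Indeed, for rational $\lambda$ and $\mu$ the function $e(m\,\tau_1[\lambda])\,\phi(\tau_1,\tau_1\lambda+\mu)$ is modular for a subgroup of finite index, and its exponents are the matrices $t\bigl[\binom{1}{\rT\lambda}\bigr]$. Varying $\mu$ separates the indices $t$ with a common exponent, and $t\ge0$ if and only if these exponents are positive semi-definite for all~$\lambda$.
\end{remark}

\subsection{Reduction of quadratic forms}
We include the proof of Hermite's classical inequality, since it is all the reduction theory for $\GL_g(\Z)$ that we use. Set $\eta_g=(4/3)^{g(g-1)/2}$.

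\begin{lemma}[Hermite]\label{la:hermite}
For every positive definite $p\in\Sym_g(\R)$ there is a basis $u_1,\dots,u_g$ of $\Z^g$ with $\prod_ip[u_i]\le\eta_g\det p$.
\end{lemma}

\begin{proof}
We use induction on the rank, rank~$1$ being trivial. Let $u_1$ be a shortest nonzero vector of $\Z^g$ for~$p$. The orthogonal projection of $\Z^g$ to $u_1^\perp$ is a lattice with Gram determinant $\det(p)/p[u_1]$. Choose a basis $u_2',\dots,u_g'$ of it by induction, and lift $u_i'$ to $u_i=u_i'+x_iu_1\in\Z^g$ with $|x_i|\le\frac12$. Then $p[u_i]\le p[u_i']+\frac14p[u_1]\le p[u_i']+\frac14p[u_i]$. Thus $p[u_i]\le\frac43p[u_i']$ for $i\ge2$, and the claim follows.
\end{proof}

For a matrix $x\ge0$ of any size and for $\lambda\in\R^{g-1}$, put
\[
  h(x)=\prod_i(1+x_{ii}),
  \qquad
  v_\lambda=\begin{pmatrix}1\\ \lambda\end{pmatrix}\in\R^g.
\]
We call $h(x)$ the \emph{height} of~$x$. It bounds all entries of~$x$.

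\begin{lemma}\label{la:reduction}
Let $0\le s\in\Sym_g(\R)$ have lower right block $m\in\Sym_{g-1}(\R)$, and let $\lambda\in\R^{g-1}$. Then there is $u\in\GL_g(\Z)$ with
\[
  h(s[u])\le\eta_g\,(1+s[v_\lambda])\,h(m).
\]
\end{lemma}

\begin{proof}
Let $q$ be the positive definite form for which $v_\lambda,e_2,\dots,e_g$ is an orthonormal basis. For $x=\binom{x_1}{x'}$ we have $q[x]=x_1^2+|x'-x_1\lambda|^2$. Hence $q[x]\ge1$ for all nonzero $x\in\Z^g$, as one sees by distinguishing $x_1\ne0$ and $x_1=0$. Apply Lemma~\ref{la:hermite} to $q+s$, and let $u$ have columns $u_1,\dots,u_g$. Then
\[
  h(s[u])\le\prod_i(q+s)[u_i]\le\eta_g\det(q+s)\le\eta_g\,(1+s[v_\lambda])\,h(m).
\]
The last step is Hadamard's inequality in the basis $v_\lambda,e_2,\dots,e_g$, which has determinant~$1$.
\end{proof}

\section{Symmetric Formal Fourier-Jacobi Series}\label{sec:formal}

We recall the definition from~\cite{BWR15}, and isolate the part of the Jacobi transformation law that enters the proof.

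\begin{definition}\label{def:formal}
Let $1\le l<g$. Consider a formal series $f=\sum_{m}\phi_m(\tau_1,z)\,e(m\tau_2)$ over $0\le m\in\Sym_l(\Q)$, in which $\phi_m$ is a Jacobi form of weight~$k$, type~$\rho$, and index~$m$. For $0\le t\in\Sym_g(\Q)$ with lower right block $m$ put $c(f;t)=c(\phi_m;t)$, and put $c(f;t)=0$ for all other~$t$. The series is \emph{symmetric} if
\begin{equation}\label{eq:symmetry}
  c(f;t)=\omega^{2k}\rho(\rot(u),\omega)\,c(f;t[u])
\end{equation}
for all $t$, all $u\in\GL_g(\Z)$, and $\omega^2=\det u$. The symmetric series form the space $\FM^{(g,l)}_k(\rho)$.
\end{definition}

By the choice of the norm, \eqref{eq:symmetry} implies
\begin{equation}\label{eq:norm-symmetry}
  |c(f;t[u])|=|c(f;t)|\qquad\text{for all }u\in\GL_g(\Z).
\end{equation}
Whatever the cogenus of $f$, we now group its terms by their lower right block of size $g-1$. For $0\le m\in\Sym_{g-1}(\Q)$, and with variables as in~\eqref{eq:sl2}, let
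\[
  \psi_m(w,\zeta)=\sum_{n\in\Q,\ r\in\Q^{g-1}}
  c\left(f;\bmat{n}{\rT r/2}{r/2}{m}\right)e(nw+\rT r\zeta).
\]

\begin{lemma}\label{la:regroup}
Let $f\in\FM^{(g,l)}_k(\rho)$.
\begin{enumerate}
\item[(i)] Each $\psi_m$ converges absolutely and locally uniformly on $\HS\times\CC^{g-1}$, and $\psi_m(w,\zeta)\,e(m\tau')$ is covariant under $\SL_2(\Z)$.
\item[(ii)] There is an integer $N\ge1$, depending only on~$\rho$, such that $c(f;t)=0$ unless $t$ lies in
\[
  \cT=\{t\in N^{-1}\Sym_g(\Z):\ t\ge0\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le m'\in\Sym_l(\Q)$, regrouping the absolutely convergent series~\eqref{eq:jacobi-fourier} gives
\[
  \phi_{m'}(\tau_1,z)\,e(m'\tau_2)=\sum_m\psi_m(w,\zeta)\,e(m\tau'),
\]
where $m$ runs through the matrices with lower right block~$m'$. Every $(w,\zeta)$ can be completed to a point of $\HS_g$, so the $\psi_m$ converge as claimed. The left hand side is covariant under $\SL_2(\Z)\subseteq\Sp_{2(g-l)}(\Z)$. The action~\eqref{eq:sl2} commutes with translations of~$\tau'$, and $j$ does not depend on~$\tau'$. Comparing Fourier coefficients in $\tau'$ therefore shows that each summand is covariant. This proves~(i).

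Let $N_0$ be the order of the image of~$\rho$. By~(i), each $\psi_m$ has period $N_0$ in~$w$. Thus $c(f;t)\ne0$ implies $N_0\,t[e_1]\in\Z$, and by~\eqref{eq:norm-symmetry} it implies $N_0\,t[x]\in\Z$ for all primitive $x\in\Z^g$. Taking $x=e_i$ and $x=e_i+e_j$ gives (ii) with $N=2N_0$.
\end{proof}

\section{Jacobi Forms at Torsion Points}\label{sec:torsion}

In this section we fix $f\in\FM^{(g,l)}_k(\rho)$ and $0\le m\in\Sym_{g-1}(\Q)$, and bound the coefficients of~$\psi_m$. Let $\cT_m$ be the set of all $s=\smat{n}{\rT r/2}{r/2}{m}\in\cT$, and put
\[
  R=\lceil|k|\rceil+1.
\]
Implied constants depend only on $g$, $k$, and~$N$. In particular, they are independent of~$m$.

\subsection{Restriction to torsion points}
For $\lambda,\mu\in\Q^{g-1}$ and $w\in\HS$ define
\begin{equation}\label{eq:F}
  F_{\lambda,\mu}(w)=e(m[\lambda]w)\,\psi_m(w,\lambda w+\mu)
  =\sum_{s\in\cT_m}c(f;s)\,e(\rT r\mu)\,e(s[v_\lambda]\,w).
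\end{equation}
All exponents $s[v_\lambda]$ are nonnegative. We will compare the size of these functions with the size of their first terms, measured by
\[
  B=\sup_{\lambda,\mu\in\Q^{g-1}}\ \sup_{\Im w\ge\sqrt3/2}|F_{\lambda,\mu}(w)|
  \qquad\text{and}\qquad
  L=\sup_{\lambda\in\Q^{g-1}}\sum_{\substack{s\in\cT_m\\ s[v_\lambda]\le R}}|c(f;s)|.
\]

\begin{lemma}\label{la:torsion}
Both $B$ and $L$ are finite. For all $\lambda,\mu\in\Q^{g-1}$ and $0<y=\Im w\le1$ we have
\begin{equation}\label{eq:low}
  |F_{\lambda,\mu}(w)|\le y^{-|k|}B.
\end{equation}
\end{lemma}

\begin{proof}
The function $S(\lambda)=\sum_{s\in\cT_m}|c(f;s)|\exp(-\pi s[v_\lambda])$ is locally bounded on $\R^{g-1}$, by the convergence of $\psi_m$ at the points $(i/2,i\lambda/2)$. For $\nu\in\Z^{g-1}$ and $u=\smat10\nu1$, the map $s\mapsto s[u]$ permutes $\cT_m$, and $uv_\lambda=v_{\lambda+\nu}$. So $S$ is $\Z^{g-1}$-periodic by~\eqref{eq:norm-symmetry}, and hence bounded. Since $B\le\sup S$ and $L\le\exp(\pi R)\sup S$, both are finite.

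Let $\gamma=\smat abcd\in\SL_2(\Z)$ and $j=cw+d$. By Lemma~\ref{la:regroup} and~\eqref{eq:sl2},
\[
  |\psi_m(\gamma w,\zeta/j)|=|j|^k\,\bigl|e(c\,m[\zeta]/j)\bigr|\,|\psi_m(w,\zeta)|.
\]
Put $(\lambda',\mu')=(a\lambda+c\mu,\,b\lambda+d\mu)$ and $\zeta=\lambda'w+\mu'$. Then $\zeta/j=\lambda\,\gamma w+\mu$ and $c\,\zeta=j\lambda'-\lambda$, so that
\[
  c\,m[\zeta]/j=\rT\lambda'm\zeta-\rT\lambda m\zeta/j
  \equiv m[\lambda']\,w-m[\lambda]\,\gamma w\pmod{\R}.
\]
We obtain
\begin{equation}\label{eq:permute}
  |F_{\lambda,\mu}(\gamma w)|=|j|^k\,|F_{\lambda',\mu'}(w)|.
\end{equation}
Given $w$ with $y\le1$, choose $\gamma$ such that $\Im\gamma w=y/|j|^2$ is maximal. Then $\Im\gamma w\ge\sqrt3/2$ and $|j|\le1$. Moreover $|j|\ge y$, because either $|c|\ge1$ or $j=\pm1$. Hence $|F_{\lambda',\mu'}(w)|\le|j|^{-k}B\le y^{-|k|}B$. Every pair of rational vectors occurs as $(\lambda',\mu')$, and \eqref{eq:low} follows.
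\end{proof}

\subsection{A uniform bound for Fourier coefficients}
The next lemma is the analytic heart of the proof.

\begin{lemma}\label{la:maximum}
We have $B\le3L$.
\end{lemma}

\begin{proof}
Write $F_{\lambda,\mu}=P+E$, where $P$ consists of the terms of~\eqref{eq:F} with $s[v_\lambda]\le R$. Then $|P|\le L$ on~$\HS$. By~\eqref{eq:low}, we have $|E|\le2^{|k|}B+L$ on the line $\Im w=\frac12$.

As $\lambda$ is rational, the exponents $s[v_\lambda]$ have a common denominator~$M$. Those that occur in $E$ exceed~$R$, so $e(-Rw)E(w)$ is a holomorphic function of $e(w/M)$ on the unit disc. By the maximum principle, its norm on $\Im w\ge\frac12$ is largest on the line $\Im w=\frac12$. For $\Im w\ge\sqrt3/2$ this gives
\[
  |E(w)|\le\exp\bigl(-\pi(\sqrt3-1)R\bigr)\,\bigl(2^{|k|}B+L\bigr)
  \le2^{-R}\bigl(2^{|k|}B+L\bigr)\le\tfrac12(B+L).
\]
Taking the supremum over $\lambda$, $\mu$, and $w$, we find $B\le L+\frac12(B+L)$. Since $B$ is finite, the lemma follows.
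\end{proof}

\begin{proposition}\label{prop:sturm}
For every $t\in\cT_m$ with $c(f;t)\ne0$ there are $s\in\cT_m$ and $\lambda\in\Q^{g-1}$ such that
\[
  s[v_\lambda]\le R
  \qquad\text{and}\qquad
  |c(f;t)|\ll h(t)^R\,|c(f;s)|.
\]
\end{proposition}

\begin{proof}
Take $\lambda=0$ and $y=(1+t_{11})^{-1}$ in~\eqref{eq:low}. With Lemma~\ref{la:maximum} we get $|\psi_m(x+iy,\mu)|\le3y^{-|k|}L$ for real $x$ and rational~$\mu$, and by continuity for real~$\mu$. Now $\exp(-2\pi t_{11}y)\,c(f;t)$ is a Fourier coefficient of this periodic function of $(x,\mu)$. Therefore
\begin{equation}\label{eq:coefficient}
  |c(f;t)|\le3\exp(2\pi)\,(1+t_{11})^{|k|}\,L.
\end{equation}
In particular $L>0$. Choose $\lambda$ for which the sum in the definition of $L$ is at least~$L/2$.

We count the terms of this sum. If $s\in\cT_m$ and $s[v_\lambda]\le R$, the Cauchy-Schwarz inequality for the form~$s$ gives
\[
  \bigl|r_i/2+(m\lambda)_i\bigr|=\bigl|\rT e_{i+1}\,s\,v_\lambda\bigr|\le\sqrt{R\,m_{ii}}
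  \qquad(1\le i\le g-1).
\]
This leaves at most $\prod_i(1+2N\sqrt{R\,m_{ii}})\ll h(m)$ choices for~$r$. For each of them, $0\le s[v_\lambda]\le R$ leaves at most $1+NR$ choices for~$n$. The largest term of the sum thus satisfies $L\ll h(m)\,|c(f;s)|$. Insert this into~\eqref{eq:coefficient}, and use $(1+t_{11})^{|k|}h(m)\le h(t)^R$.
\end{proof}

\section{Polynomial Growth and Modularity}\label{sec:modularity}

We now combine Proposition~\ref{prop:sturm} with Lemma~\ref{la:reduction}. Note that $\cT$ is stable under $\GL_g(\Z)$ and has only finitely many elements below any given height.

\begin{theorem}\label{thm:growth}
Let $\alpha=g(R+1)$. There is a constant $h_0$, depending only on $g$, $k$, and~$\rho$, such that for all $f\in\FM^{(g,l)}_k(\rho)$ and $t\in\cT$ we have
\[
  |c(f;t)|\le h(t)^\alpha\,\max\bigl\{|c(f;s)|:\ s\in\cT,\ h(s)\le h_0\bigr\}.
\]
\end{theorem}

\begin{proof}
We claim that there is $C\ge1$, depending only on $g$, $k$, and~$N$, such that every $t$ with $c(f;t)\ne0$ admits an index $t^*\in\cT$ with
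\begin{equation}\label{eq:descent}
  |c(f;t)|\le C\,h(t)^R\,|c(f;t^*)|
  \qquad\text{and}\qquad
  h(t^*)\le C\,h(t)^{1-1/g}.
\end{equation}
Permuting coordinates changes neither $h(t)$ nor $|c(f;t)|$, so we may assume that $t_{11}$ is the largest diagonal entry. The lower right block $m$ of size $g-1$ then has $h(m)\le h(t)^{1-1/g}$. Take $s$ and $\lambda$ from Proposition~\ref{prop:sturm}. Lemma~\ref{la:reduction} provides $t^*=s[u]$ with $h(t^*)\le\eta_g(1+R)\,h(m)$, and $|c(f;t^*)|=|c(f;s)|$ by~\eqref{eq:norm-symmetry}. This proves the claim.

Put $h_0=C^{\alpha+1}$. Since $R-\alpha/g=-1$, the two inequalities~\eqref{eq:descent} imply
\[
  \frac{|c(f;t)|}{h(t)^\alpha}\le\frac{h_0}{h(t)}\cdot\frac{|c(f;t^*)|}{h(t^*)^\alpha}.
\]
If $h(t)>h_0$, then $h(t)>C^g$ and so $h(t^*)<h(t)$. In this case, replacing $t$ by $t^*$ lowers the height and does not decrease $|c(f;t)|/h(t)^\alpha$. After finitely many replacements we reach an index whose height lies between $1$ and~$h_0$, and the bound follows.
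\end{proof}

\begin{theorem}\label{thm:main}
For $1\le l<g$, the Fourier-Jacobi expansion $\rmM^{(g)}_k(\rho)\to\FM^{(g,l)}_k(\rho)$ is an isomorphism.
\end{theorem}

\begin{proof}
The map is injective, since a modular form is determined by its Fourier coefficients. Let $f\in\FM^{(g,l)}_k(\rho)$. By Theorem~\ref{thm:growth}, its coefficients are bounded by a polynomial in $\trace t$. The number of $t\in\cT$ of trace at most $X$ grows polynomially in~$X$, and $|e(t\tau)|\le\exp(-2\pi\varepsilon\trace t)$ if $\Im\tau\ge\varepsilon1_g$. Hence $\sum_tc(f;t)\,e(t\tau)$ converges absolutely and locally uniformly on~$\HS_g$.

The sum is covariant under $\rot(\GL_g(\Z))$ by~\eqref{eq:symmetry}. It equals $\sum_m\psi_m(w,\zeta)\,e(m\tau')$, so it is covariant under $\SL_2(\Z)$ by Lemma~\ref{la:regroup}. By Lemma~\ref{la:generators} it belongs to $\rmM^{(g)}_k(\rho)$, and its Fourier-Jacobi expansion is~$f$.
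\end{proof}

\section{An Application and an Extension}\label{sec:applications}

\subsection{Kudla's modularity conjecture}
We recall the deduction given in~\cite{BWR15}. Let $\Lambda$ be an even lattice of signature $(n,2)$ with dual $\Lambda'$, and let $D^+$ be a component of the associated Hermitian domain. Let $\Gamma\subset\mathrm{O}(\Lambda)$ be a subgroup of finite index that preserves $D^+$ and acts trivially on $\Lambda'/\Lambda$, and put $X_\Gamma=\Gamma\backslash D^+$. For $2\le g\le n$, take for $(\rho,V)$ the dual of the Weil representation on functions on $(\Lambda'/\Lambda)^g$. Kudla \cite{Kud97,Kud04} defines special cycle classes $Z(t)\in V\otimes\CH^g(X_\Gamma)_\CC$ for $0\le t\in\Sym_g(\Q)$, and forms the series $A_g=\sum_tZ(t)\,e(t\tau)$. Its coefficients satisfy~\eqref{eq:symmetry} with $k=1+n/2$ by construction. Zhang~\cite{Zha09} proved that its Fourier-Jacobi coefficients of cogenus $g-1$ are Jacobi forms of weight~$k$ and type~$\rho$ with values in $\CH^g(X_\Gamma)_\CC$.

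\begin{corollary}[{\cite{BWR15}}]
The series $A_g$ lies in $\rmM^{(g)}_{1+n/2}(\rho)\otimes\CH^g(X_\Gamma)_\CC$.
\end{corollary}

\begin{proof}
Every linear form on $\CH^g(X_\Gamma)_\CC$ sends $A_g$ to an element of $\FM^{(g,g-1)}_k(\rho)$, which is modular by Theorem~\ref{thm:main}. By Theorem~\ref{thm:growth}, a linear form that kills $Z(t)$ for the finitely many $t\in\cT$ of height at most $h_0$ kills all~$Z(t)$. So the components of the $Z(t)$ span a finite dimensional space, and we expand $A_g$ in a basis of it.
\end{proof}

\subsection{Vector valued factors of automorphy}
It is noted in~\cite{BWR15} that the theorem extends to vector valued weights. So does the proof above. Let $\sigma$ be a rational representation of $\GL_g(\CC)$ on a space $W$ with a $\mathrm{U}(g)$-invariant Hermitian norm. Consider functions with values in $W\otimes V$, and insert the factor $\sigma(c\tau+d)$ on the right of~\eqref{eq:covariance} and the factor $\sigma(\rT u^{-1})$ on the right of~\eqref{eq:symmetry}.

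\begin{proposition}
Theorem~\ref{thm:main} holds for these factors of automorphy.
\end{proposition}

\begin{proof}
By the singular value decomposition, there is $\delta\ge0$ such that $\|\sigma(x)\|\le\max(\|x\|,\|x^{-1}\|)^\delta$ in operator norms. Implied constants may now depend on~$\sigma$. For $\gamma\in\SL_2(\Z)$ the argument of $\sigma$ in~\eqref{eq:covariance} is $\smat{j}{c\rT\zeta}01$, which does not involve~$\tau'$. The support of $c(f;\cdot)$ is still stable under $\GL_g(\Z)$. So Lemma~\ref{la:regroup} holds with the same proof.

Put $p_\lambda=\smat1{\rT\lambda}01$, and replace $c(f;s)$ by $\sigma(p_\lambda)c(f;s)$ in the sums that define $F_{\lambda,\mu}$, $L$, and~$S$. For $\nu\in\Z^{g-1}$ the symmetry gives $|\sigma(p_\lambda)c(f;s[\rT p_\nu])|=|\sigma(p_{\lambda+\nu})c(f;s)|$, so the last two sums are $\Z^{g-1}$-periodic in~$\lambda$. The relation $c\,\zeta=j\lambda'-\lambda$ says that
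\[
  p_\lambda\bmat{j}{c\rT\zeta}01=\bmat j001p_{\lambda'}.
\]
Hence the right hand side of~\eqref{eq:permute} becomes $|j|^k\,|\sigma\smat j001F_{\lambda',\mu'}(w)|$. Lemmas~\ref{la:torsion} and~\ref{la:maximum} and the bound~\eqref{eq:coefficient} now follow as before, with $|k|+\delta$ in place of $|k|$ throughout, including in the definition of~$R$. By periodicity we can choose $\lambda\in[0,1]^{g-1}$ in the proof of Proposition~\ref{prop:sturm}. There $\sigma(p_\lambda)$ is bounded, so the proposition holds with such a~$\lambda$.

For these $\lambda$, the form $q$ in the proof of Lemma~\ref{la:reduction} satisfies $q[x]\gg|x|^2$. Every factor $(q+s)[u_i]$ is at least~$1$, so $|u_i|^2\ll(q+s)[u_i]\ll h(m)$. By Cramer's rule, the entries of $u$ and $u^{-1}$ are $\ll h(t)^g$, and thus $|c(f;s)|\ll h(t)^{g\delta}|c(f;s[u])|$. Permutation matrices still act isometrically. We obtain~\eqref{eq:descent} with the exponent $R+g\delta$ in place of~$R$, and the rest of Section~\ref{sec:modularity} applies with $\alpha=g(R+g\delta+1)$.
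\end{proof}

{\small
\begin{thebibliography}{BWR15}
\setlength{\itemsep}{0pt}

\bibitem[Aok00]{Aok00}
H.~Aoki. Estimating Siegel modular forms of genus 2 using Jacobi forms. \emph{J. Math. Kyoto Univ.} 40 (2000).

\bibitem[AIP24]{AIP24}
H.~Aoki, T.~Ibukiyama, and C.~Poor. Formal series of Jacobi forms. arXiv:2412.18746.

\bibitem[Bru15]{Bru15}
J.~H.~Bruinier. Vector valued formal Fourier-Jacobi series. \emph{Proc. Amer. Math. Soc.} 143 (2015).

\bibitem[BR24]{BR24}
J.~H.~Bruinier and M.~Raum. Formal Siegel modular forms for arithmetic subgroups. arXiv:2402.06572.

\bibitem[BR25]{BR25}
J.~H.~Bruinier and M.~Raum. Correction to ``Kudla's modularity conjecture and formal Fourier-Jacobi series''. arXiv:2510.05031.

\bibitem[BWR15]{BWR15}
J.~H.~Bruinier and M.~Westerholt-Raum. Kudla's modularity conjecture and formal Fourier-Jacobi series. \emph{Forum Math. Pi} 3 (2015), e7. arXiv:1409.4996.

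\bibitem[EZ85]{EZ85}
M.~Eichler and D.~Zagier. \emph{The theory of Jacobi forms}. Birkh\"auser, 1985.

\bibitem[Fan25]{Fan25}
H.~Fan. On the cohomological dimension of Siegel modular varieties and the modularity of formal Siegel modular forms. arXiv:2511.00799.

\bibitem[Flo24]{Flo24}
M.~Flores. Modularity of formal Fourier-Jacobi series from a cohomological point of view. arXiv:2411.12691.

\bibitem[IPY13]{IPY13}
T.~Ibukiyama, C.~Poor, and D.~S.~Yuen. Jacobi forms that characterize paramodular forms. \emph{Abh. Math. Semin. Univ. Hambg.} 83 (2013). arXiv:1209.3438.

\bibitem[Kli90]{Kli90}
H.~Klingen. \emph{Introductory lectures on Siegel modular forms}. Cambridge University Press, 1990.

\bibitem[Kud97]{Kud97}
S.~Kudla. Algebraic cycles on Shimura varieties of orthogonal type. \emph{Duke Math. J.} 86 (1997).

\bibitem[Kud04]{Kud04}
S.~Kudla. Special cycles and derivatives of Eisenstein series. In \emph{Heegner points and Rankin $L$-series}. Cambridge University Press, 2004.

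\bibitem[Pol24a]{Pol24a}
A.~Pollack. Automatic convergence and arithmeticity of modular forms on exceptional groups. arXiv:2408.09519.

\bibitem[Pol24b]{Pol24b}
A.~Pollack. Automatic convergence for Siegel modular forms. arXiv:2408.16392.

\bibitem[Pol26]{Pol26}
A.~Pollack. Automatic convergence for holomorphic modular forms. arXiv:2603.00838.

\bibitem[Rau26]{Rau26}
M.~Raum. The geometric unitary Kudla conjecture. arXiv:2603.04282.

\bibitem[WR15]{WR15}
M.~Westerholt-Raum. Formal Fourier Jacobi expansions and special cycles of codimension two. \emph{Compos. Math.} 151 (2015).

\bibitem[Zha09]{Zha09}
W.~Zhang. \emph{Modularity of generating functions of special cycles on Shimura varieties}. PhD thesis, Columbia University, 2009.

\bibitem[Zie89]{Zie89}
C.~Ziegler. Jacobi forms of higher degree. \emph{Abh. Math. Sem. Univ. Hamburg} 59 (1989).

\end{thebibliography}}

\end{document}
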